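\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{re}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\oXi}{\overline{\Xi}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\card}{card}

\begin{document}

\title{\bf\large\MakeUppercase{A short proof of the sharp convergence rate
for geometric statistics of point processes with fast decay dependence}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cong and Xia \cite{CX22} bounded the Wasserstein error in the normal
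approximation of a sum of stabilising scores of a point process on $\R^d$
whose dependence decays exponentially. We give a short proof of their bound.
It lowers the power of the logarithm from $5d$, recently improved to $3d$, to
$2d$. We show that $2d$ is optimal even for range-bound scores. The
logarithm-free bound stated in \cite{CX22} for such scores is therefore false
when the variance exponent $\nu$ equals $1$. We prove it for every other
admissible $\nu$, and for $\nu=1$ when the process has a finite range of
dependence.
\end{abstract}

\section{Introduction}

Many statistics of a point process $\Xi$ are obtained by giving each point a
score that depends on the nearby points, and adding the scores over a window
of volume $\alpha$. For Poisson input, rates of normal approximation go back
to \cite{AB93,PY05}. For input with fast decay of correlations, central limit
theorems were proved in \cite{BYY19}. Cong and Xia
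\cite[Theorems~2.7 and~2.9]{CX22} supplied rates under an exponential
$\beta$-mixing condition, the EDD. When the variance is $\Omega(\alpha^\nu)$
with $\nu\in(2/3,1]$, their theorems state the Wasserstein bounds
\begin{description}
\item{(i)} $O(\alpha^{1-3\nu/2})$ for range-bound scores;
\item{(ii)} $O(\alpha^{1-3\nu/2}\ln(\alpha)^{5d})$ for exponentially
stabilising scores.
\end{description}
Their proof truncates the sum, compares the means and variances of the two
sums, and splits Stein's equation for the truncated sum into six error terms.
The closest later work is that of Cong, Xia and Yukich \cite{CXY26}, who
obtain the power $3d$ for a wider class of models, range-bound scores
included. They pass through a mixing condition on score sums and their
squares, which they then extend to more general covariances.

We prove (ii), with the power $2d$, from three short lemmas. Stein's method is
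applied to the original sum, so no truncated mean or variance appears. We also
subtract a linear function from the solution of Stein's equation. This removes
the variance term and leaves a single expectation to estimate for each block
of the window.

Statement (i) cannot be proved as it stands, because it is false for $\nu=1$.
We give a counterexample, which also shows that the power $2d$ is optimal. For
$\nu<1$ we prove (i), by applying the same block estimate along the boundary
of the window.

Most of the tools are classical. Stein's method was used for mixing variables
in \cite{St72,Bo82,Su07}, and with neighbourhoods of logarithmic size in, for
example, \cite{PY05,Ha17,CX22}. The expansion over two nested neighbourhoods
is due to \cite{BKR89}, and the covariance inequality is a form of Davydov's
\cite{Da68}. The idea of transferring mixing from the process to the score
sums, through scores computed in a ball, appears in \cite{CXY26}. The
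counterexample is guided by Ibragimov's theorem \cite{Ib66} that, for
independent summands, the rate $n^{-1/2}$ requires control of truncated third
moments.

Section~\ref{results} states the results and Section~\ref{example} constructs
the counterexample. The proofs of the theorems are in Section~\ref{proofs}.
All references to statements in \cite{CX22} concern its arXiv version.

\section{General results}\label{results}

Let $\Xi$ be a stationary marked point process on $\R^d$ whose ground process
$\oXi$ is simple and has intensity $\lambda\in(0,\infty)$. Write $\Xi_A$ for
its restriction to a Borel set $A$, $B(x,r)$ for the closed ball, and
$A^r:=\{y:d(y,A)\le r\}$. Let $\Prob_x$ be the Palm law at $x$, with the point
$x$ and its mark included. It is the shift of $\Prob_0$ by $x$, and for
measurable $\varphi\ge0$,
\begin{equation}\label{palm}
\E\sum_{x\in\oXi\cap A}\varphi(x,\Xi)=\lambda\int_A\E_x\varphi(x,\Xi)\,dx .
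\end{equation}

Put $\Gamma_\alpha:=[-\frac12\alpha^{1/d},\frac12\alpha^{1/d}]^d$. We treat
the two cases of \cite{CX22} together. For a marked point $(x,m)$ of a
configuration $\X$, let $\eta_\alpha(x,\X)$ be the measurable score
$\eta((x,m),\X)$ in the \emph{unrestricted case}, and
$\eta((x,m),\X_{\Gamma_\alpha},\Gamma_\alpha)$ in the \emph{restricted case}.
Set
\[
W_\alpha:=\sum_{x\in\oXi\cap\Gamma_\alpha}\eta_\alpha(x,\Xi),\qquad
\sigma_\alpha^2:=\Var(W_\alpha),\qquad
V_\alpha:=\frac{W_\alpha-\E W_\alpha}{\sigma_\alpha}.
\]
With $Z$ standard normal, $d_W(V_\alpha,Z)$ is the supremum of
$|\E h(V_\alpha)-\E h(Z)|$ over all $1$-Lipschitz $h$.

For random elements $U_1,U_2$, let $\beta(U_1,U_2)\in[0,1]$ be the total
variation distance between their joint law and the product of their laws. It
does not increase when $U_1$ and $U_2$ are replaced by functions of
themselves. If $(U_1,U_2)=(U_1',U_2')$ outside an event of probability $p$,
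then
\begin{equation}\label{perturb}
\beta(U_1,U_2)\le\beta(U_1',U_2')+3p,
\end{equation}
since the joint laws differ by at most $p$ and the product laws by at most
$2p$.

\medskip\noindent\emph{A2.0 Exponential decay of dependence (EDD).} There are
$\theta_0\ge0$ and $\theta_1,\dots,\theta_4>0$ such that
\[
\beta(\Xi_A,\Xi_B)\le\theta_1(\diam(A)^{\theta_0}\vee1)
(\diam(B)^{\theta_0}\vee1)e^{-\theta_2d(A,B)}
\]
whenever $d(A,B)\ge\theta_3\ln(\diam(A)\vee\diam(B)\vee\theta_4)$. We say that
$\Xi$ is \emph{finitely dependent} if $\Xi_A$ and $\Xi_B$ are independent
whenever $d(A,B)$ exceeds some fixed number.

\medskip\noindent\emph{A2.1 Stabilisation.} For $x\in\Gamma_\alpha$,
$\Prob_x$-almost surely there is a radius $R=R(x,\alpha,\Xi)$ such that
\[
\eta_\alpha(x,\Xi_{B(x,R)}\cup\mathscr{Y})=\eta_\alpha(x,\Xi_{B(x,R)})
\]
for every configuration $\mathscr{Y}$ located outside $B(x,R)$. Put
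$\tau(t):=\sup_\alpha\sup_{x\in\Gamma_\alpha}\Prob_x(R\ge t)$. The score is
\emph{exponentially stabilising} if $\tau(t)\le C_1e^{-C_2t}$ for some
$C_1,C_2>0$ and all $t>0$. It is \emph{range-bound} if $\tau(t)=0$ for some
$t$.

\medskip\noindent\emph{A2.2 Translation invariance.} We have
$\eta_\alpha(x,\X)=\eta_{\alpha'}(x+z,\X+z)$ whenever the balls of
stabilisation of the two scores lie in $\Gamma_\alpha$ and $\Gamma_{\alpha'}$
respectively.

\medskip\noindent\emph{A2.3 Moment conditions.} For some nonempty open set $O$,
\[
\E\,\oXi(O)^5<\infty,\qquad\text{and}\qquad
\sup_\alpha\sup_{x\in\Gamma_\alpha}\E_x|\eta_\alpha(x,\Xi)|^6<\infty .
\]

These conditions follow from those of \cite{CX22} in both cases. That paper
also assumes independent marks and stabilisation after the insertion of an
extra point; we need neither. Below, $C$ and $c$ are positive constants that
may change from line to line. They depend only on $d$, $\eta$ and the law of
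$\Xi$.

\begin{thm}\label{main}
Assume the EDD and the moment conditions. The following bounds hold for all
large $\alpha$ with $\sigma_\alpha>0$.
\begin{description}
\item{(a)} If $\eta$ is exponentially stabilising, then
$d_W(V_\alpha,Z)\le C\alpha\ln(\alpha)^{2d}\sigma_\alpha^{-3}$.
\item{(b)} If $\eta$ is range-bound and $\Xi$ is finitely dependent, then
$d_W(V_\alpha,Z)\le C\alpha\,\sigma_\alpha^{-3}$.
\item{(c)} If $\eta$ is range-bound and translation invariant, and
$\liminf_{L\to\infty}\sigma_L^2/L=0$, then
$d_W(V_\alpha,Z)\le C\alpha^{1-1/d}\ln(\alpha)^{2d+1}\sigma_\alpha^{-3}$.
\end{description}
\end{thm}

\begin{cor}\label{cor}
Assume the EDD, translation invariance and the moment conditions. Suppose that
$\sigma_\alpha^2=\Omega(\alpha^\nu)$, that is,
$\liminf_{\alpha\to\infty}\sigma_\alpha^2/\alpha^\nu>0$, for some
$\nu\in(2/3,1]$.
\begin{description}
\item{(i)} If $\eta$ is range-bound, and either $\nu<1$ or $\Xi$ is finitely
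dependent, then $d_W(V_\alpha,Z)=O(\alpha^{1-3\nu/2})$.
\item{(ii)} If $\eta$ is exponentially stabilising, then
$d_W(V_\alpha,Z)=O(\alpha^{1-3\nu/2}\ln(\alpha)^{2d})$.
\end{description}
\end{cor}

The corollary contains Theorems~2.7 and~2.9 of \cite{CX22}, except for their
part (i) with $\nu=1$. The next theorem shows that this exception is
unavoidable.

\begin{thm}\label{sharp}
Let $d\ge1$ and let $\epsilon(\alpha)>0$ tend to $0$ as $\alpha\to\infty$.
There are an EDD point process and a range-bound, translation invariant score
satisfying the moment conditions such that, in both the unrestricted and the
restricted case, $\sigma_\alpha^2=\Theta(\alpha)$ and
\[
\limsup_{\alpha\to\infty}
\frac{d_W(V_\alpha,Z)}{\epsilon(\alpha)\,\alpha^{-1/2}\ln(\alpha)^{2d}}=\infty .
\]
They satisfy these conditions also in the form given in \cite{CX22}.
\end{thm}

\begin{re}
The choice $\epsilon(\alpha)=\ln(\alpha)^{-2d}$ contradicts part (i) of
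Theorems~2.7 and~2.9 of \cite{CX22} with $\nu=1$. The argument given there
derives an estimate for radii $r>C\ln\alpha$, and then uses it for a fixed
radius. The lower bound on $r$ is needed for the mixing of the process,
however short the range of the score.
\end{re}

\section{EDD point processes with slow convergence}\label{example}

The example is an unmarked Poisson cluster process whose large clusters are
both wide and dense. Fix weights $w_k\ge0$ with $0<\sum_{k\ge1}w_k<\infty$, and
put
\[
G_k:=2^{-k}\mathbb{Z}^d\cap[0,k)^d,\qquad
\lambda_k:=w_kk^{-d}2^{-5dk},\qquad b_k:=k^d2^{5dk/3}.
\]
Let $\Pi_k$, $k\ge1$, be independent Poisson processes on $\R^d$ with
intensities $\lambda_k$. Let $\Xi$ be the union of the \emph{clusters} $u+G_k$,
$u\in\Pi_k$, $k\ge1$. For $x\in\X$ define
\[
\eta(x,\X):=\bigl(\card\{y\in\X:\ y-x\in\mathbb{Q}^d\cap[-1,1]^d\}\bigr)^{2/3},
\]
and in the restricted case use $\eta(x,\X_{\Gamma_\alpha})$. The score commutes
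with translations, and $2\sqrt d$ is a radius of stabilisation for every
configuration. It is thus range-bound and translation invariant, here and in
the sense of \cite{CX22}.

Almost surely no two of the germs $u$ differ by a rational vector. Hence the
clusters are disjoint, and the score of a point counts only points of its own
cluster. For a point of $u+G_k$, the unrestricted count lies between $2^{dk}$
and $3^d2^{dk}$. Therefore, in both cases,
\begin{equation}\label{cp}
W_\alpha=\sum_k\sum_{u\in\Pi_k}Y_k(u),
\end{equation}
where $Y_k(u)$, the total score of $(u+G_k)\cap\Gamma_\alpha$, is a
deterministic function of $k$, $u$ and $\alpha$. Since $G_k$ has $k^d2^{dk}$
points, for $\alpha\ge1$ we have:
\begin{align}
&0\le Y_k\le3^db_k,\text{ and $Y_k$ vanishes off a set of volume }
(2k)^d\alpha;\label{Yup}\\
&Y_k\ge b_k\text{ on a set of volume }2^{-d}\alpha,
\text{ provided }\alpha^{1/d}\ge2k.\label{Ylow}
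\end{align}
For \eqref{Ylow}, take those $u$ with $u+[0,k)^d\subset\Gamma_\alpha$. We shall
use Campbell's theorem \cite[Section~3.2]{Ki93}: a sum of the form \eqref{cp},
with $Y_k\ge0$, has $j$th cumulant $\sum_k\lambda_k\int Y_k^j\,du$ and
characteristic function $\exp\{\sum_k\lambda_k\int(e^{itY_k}-1)\,du\}$.

\begin{lma}\label{check}
The EDD and the moment conditions hold, and $\sigma_\alpha^2=\Theta(\alpha)$.
\end{lma}

\begin{proof}
The cluster $u+G_k$ has at most $2^{dk}$ points in $[0,1)^d$, and none unless
$u\in(-k,1)^d$. The first five cumulants of $\Xi([0,1)^d)$ are thus at most
$\sum_k\lambda_k(2k)^d2^{5dk}=2^d\sum_kw_k$, so its fifth moment is finite. By
\eqref{palm},
\[
\lambda\,\E_0\eta(0,\Xi)^6\le\sum_k\lambda_kk^d2^{dk}(3^d2^{dk})^4
=3^{4d}\sum_kw_k<\infty .
\]
The restricted score is no larger than the unrestricted one, so A2.3 holds in
both cases.

Let $A$ and $B$ be bounded, with $\rho:=d(A,B)>0$. Delete the clusters that
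meet both sets. The remaining configurations in $A$ and in $B$ come from
disjoint parts of the Poisson processes, so they are independent. A deleted
cluster has $k\sqrt d\ge\rho$, and its germ lies in a fixed cube of side
$\diam(A)+k$. By \eqref{perturb},
\[
\beta(\Xi_A,\Xi_B)\le3\sum_{k\ge\rho/\sqrt d}\lambda_k(\diam(A)+k)^d
\le C(\diam(A)^d\vee1)2^{-\rho},
\]
which gives the EDD.

Finally, $\sigma_\alpha^2=\sum_k\lambda_k\int Y_k^2\,du$. By \eqref{Yup} this is
at most $C\alpha\sum_kw_kk^{2d}2^{-5dk/3}\le C\alpha$. By \eqref{Ylow}, applied
to one $k$ with $w_k>0$, it is at least $c\alpha$ for large $\alpha$.
\end{proof}

\section{The proofs of the auxiliary and main results}\label{proofs}

We assume the EDD and the moment conditions throughout. For a Borel set $A$,
write
\[
S_\alpha(A):=\sum_{x\in\oXi\cap A\cap\Gamma_\alpha}\eta_\alpha(x,\Xi),\qquad
H(A):=\frac{S_\alpha(A)-\E S_\alpha(A)}{\sigma_\alpha},\qquad
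V:=V_\alpha=H(\Gamma_\alpha).
\]

\begin{lma}\label{moment}
If $A$ lies in a cube of side $s\ge1$, then $\|S_\alpha(A)\|_3\le Cs^d$. In
particular, $\sigma_\alpha\le C\alpha$ for $\alpha\ge1$.
\end{lma}

\begin{proof}
Let $N:=\oXi(A)$ and
$T:=\sum_{x\in\oXi\cap A\cap\Gamma_\alpha}|\eta_\alpha(x,\Xi)|^6$. Covering $A$
by $Cs^d$ translates of $O$ gives $\|N\|_5\le Cs^d$, and \eqref{palm} gives
$\E T\le Cs^d$. By H\"older's inequality $|S_\alpha(A)|\le N^{5/6}T^{1/6}$, so
$\E|S_\alpha(A)|^3\le(\E N^5)^{1/2}(\E T)^{1/2}\le Cs^{3d}$.
\end{proof}

For real random variables $U_1,U_2$ and $1/p+1/q=2/3$,
\begin{equation}\label{davydov}
|\Cov(U_1,U_2)|\le2\beta(U_1,U_2)^{1/3}\|U_1\|_p\|U_2\|_q .
\end{equation}
Indeed, let $\mu$ be the joint law and $\mu'$ the product law. The measure
$|\mu-\mu'|\le\mu+\mu'$ has mass $2\beta(U_1,U_2)$. By H\"older's inequality,
the covariance $\int u_1u_2\,d(\mu-\mu')$ has modulus at most
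$(2\beta)^{1/3}(\int|u_1u_2|^{3/2}d(\mu+\mu'))^{2/3}$. The last integral is at
most $2(\|U_1\|_p\|U_2\|_q)^{3/2}$.

In cases (a) and (c) of Theorem~\ref{main}, let $r:=K\ln\alpha$ with $K$ a large
constant. In case (b), let $r\ge1$ be a constant that exceeds the range of
dependence and satisfies $\tau(r)=0$. Put $\ell:=3r$, and call the cubes
$\ell(i+[0,1)^d)$, $i\in\mathbb{Z}^d$, \emph{blocks}.

If $R<r$, then $\eta_\alpha(x,\Xi)$ and $\eta_\alpha(x,\Xi_{B(x,r)})$ both
equal $\eta_\alpha(x,\Xi_{B(x,R)})$. So, by \eqref{palm}, the event
\[
E:=\{\eta_\alpha(x,\Xi)\ne\eta_\alpha(x,\Xi_{B(x,r)})
\text{ for some }x\in\oXi\cap\Gamma_\alpha\}
\]
has probability at most $\lambda\alpha\tau(r)$. Say that a random variable is
\emph{carried by} $A$ if, outside $E$, it agrees with a measurable function of
$\Xi_{A^r}$. Then $H(A)$ is carried by $A$, and so is any function of finitely
many variables carried by subsets of $A$.

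\begin{lma}\label{decouple}
Let $K$, and then $\alpha$, be sufficiently large. Suppose that each of
$A_1,A_2$ lies in a cube of side $\alpha$, and that $d(A_1,A_2)\ge\ell$. If $U_i$
is carried by $A_i$ and $1/p+1/q=2/3$, then
\[
|\Cov(U_1,U_2)|\le2\alpha^{-2}\|U_1\|_p\|U_2\|_q .
\]
\end{lma}

\begin{proof}
The sets $A_1^r$ and $A_2^r$ are at distance at least $r$ and have diameter at
most $\alpha^2$. By \eqref{perturb},
\[
\beta(U_1,U_2)\le\beta(\Xi_{A_1^r},\Xi_{A_2^r})+3\lambda\alpha\tau(r).
\]
In case (b) this is zero. Otherwise the EDD applies once $K\ge2\theta_3$, and
the right side is at most
$\theta_1\alpha^{4\theta_0-\theta_2K}+3\lambda C_1\alpha^{1-C_2K}\le\alpha^{-6}$.
Now use \eqref{davydov}.
\end{proof}

Fix a $1$-Lipschitz function $h$. By \cite[Lemma~2.4]{CGS11}, Stein's equation
$f'(w)-wf(w)=h(w)-\E h(Z)$ has a solution with $|f'|\le1$ and with $f'$
$2$-Lipschitz. Put
\[
g(w):=f(w)-f(0)-w\,\E f'(V).
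\]
Then $|g(w)|\le2|w|$, $|g'|\le2$, $g'$ is $2$-Lipschitz, and $\E g'(V)=0$. Since
$\E V=0$ and $\E V^2=1$,
\begin{equation}\label{stein}
\E h(Z)-\E h(V)=\E[Vg(V)].
\end{equation}

\begin{lma}\label{block}
If $X$ has mean zero and is carried by a block $Q$, then
\[
|\E[Xg(V)]|\le C\|X\|_3\,\ell^{2d}\sigma_\alpha^{-2}.
\]
\end{lma}

\begin{proof}
Let $Q'$ and $Q''$ be the cubes concentric with $Q$ of sides $3\ell$ and
$5\ell$. Put $X':=H(Q')$, $X'':=H(Q'')$ and
\[
\Delta:=g(V)-g(V-X')-X'g'(V-X'')
=X'\int_0^1\{g'(V-uX')-g'(V-X'')\}\,du .
\]
Because $\E X=0$ and $\E g'(V)=0$,
\begin{align*}
\E[Xg(V)]={}&\Cov\bigl(X,g(V-X')\bigr)+\Cov\bigl(XX',g'(V-X'')\bigr)\\
&+\E[XX']\,\E[g'(V-X'')-g'(V)]+\E[X\Delta].
\end{align*}
By Lemma~\ref{moment}, $\|X'\|_3$ and $\|X''\|_3$ are at most
$m:=C\ell^d/\sigma_\alpha$. As $|\Delta|\le2|X'|(|X'|+|X''|)$, the last two
terms are together at most $6\|X\|_3m^2$ in modulus.

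In the first covariance the variables are carried by $Q$ and
$\Gamma_\alpha\setminus Q'$. In the second they are carried by $Q'$ and
$\Gamma_\alpha\setminus Q''$. Each pair of sets is at distance at least $\ell$.
Apply Lemma~\ref{decouple} with $(p,q)=(3,3)$ and $(3/2,\infty)$ respectively.
Since $\|V-X'\|_3$ and $m$ are at most $C\alpha/\sigma_\alpha$, each covariance
has modulus at most
$C\|X\|_3/(\alpha\sigma_\alpha)\le C\|X\|_3\sigma_\alpha^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}~(a) and (b)]
We have $V=\sum_QH(Q)$, where $Q$ runs over the at most $3^d\alpha\ell^{-d}$
blocks that meet $\Gamma_\alpha$. By Lemmas~\ref{moment} and~\ref{block},
\[
|\E[Vg(V)]|\le C\alpha\ell^{-d}\cdot\ell^{3d}\sigma_\alpha^{-3}
=C\alpha\ell^{2d}\sigma_\alpha^{-3}.
\]
The constant does not depend on $h$, so \eqref{stein} gives both claims.
\end{proof}

Part (c) is needed only for statement (i) with $\nu<1$. It rests on a standard
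consequence of the Cauchy--Schwarz inequality: a stationary sum with zero
asymptotic variance is uncorrelated with every local statistic. This lets us
replace $V$ in \eqref{stein} by a sum over boundary blocks.

\begin{proof}[Proof of Theorem~\ref{main}~(c)]
Choose $r_0$ with $\tau(r_0)=0$, and take $\alpha$ so large that $r\ge r_0$. For
every $L$, the sum $S_L(A)$ is almost surely a function of $\Xi_{A^{r_0}}$. Put
\[
S_*(A):=\sum_{x\in\oXi\cap A}\eta_{(2r_0)^d}\bigl(0,(\Xi-x)_{B(0,r_0)}\bigr),
\qquad H_*(A):=\frac{S_*(A)-\E S_*(A)}{\sigma_\alpha}.
\]
The random measure $S_*$ commutes with translations. By A2.2,
$S_*(A)=S_L(A)$ almost surely whenever $A^{r_0}\subset\Gamma_L$. In particular,
Lemma~\ref{moment} holds for $S_*$.

Let $\Lambda$ be the union of the blocks at distance at most $\ell$ from
$\Gamma_\alpha$. Then $V-H_*(\Lambda)=\sum_{Q\subset\Lambda}(H(Q)-H_*(Q))$. The
terms with $Q^{r_0}\subset\Gamma_\alpha$ vanish, and at most
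$C\alpha^{1-1/d}\ell^{1-d}$ terms remain. With $F:=g(V)$,
Lemmas~\ref{moment} and~\ref{block} give
\begin{equation}\label{boundary}
|\E[(V-H_*(\Lambda))F]|\le C\alpha^{1-1/d}\ell^{2d+1}\sigma_\alpha^{-3}.
\end{equation}
It is enough to show that $\kappa:=\Cov(S_*(\Lambda),F)$ satisfies
\begin{equation}\label{kappa}
|\kappa|\le\alpha^{-2}\|F\|_3 .
\end{equation}
Indeed, $\|F\|_3\le C\alpha/\sigma_\alpha$ and $\sigma_\alpha\le C\alpha$ then
yield $|\E[H_*(\Lambda)F]|\le C\sigma_\alpha^{-3}$, and the claim follows from
\eqref{stein} and \eqref{boundary}.

Keep $\alpha$ and $h$ fixed. Let $F_z$ be $F$ evaluated on $\Xi-z$, so that
$F_z$ is a function of the points in $z+\Gamma_\alpha^{r_0}$. For large $L$ and
all $z\in I_L:=\mathbb{Z}^d\cap\Gamma_{L/2}$ we have
$z+\Lambda^{r_0}\subset\Gamma_L$. Stationarity then gives
$\Cov(S_L(z+\Lambda),F_z)=\kappa$.

Cut $\Gamma_L\setminus(z+\Lambda)$ along the unit lattice into pieces $D$. Each
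is at distance at least $\ell$ from $z+\Gamma_\alpha$, and at most $C\alpha j^d$
of them are at a distance in $[j,j+1)$. The sets $D^{r_0}$ and
$z+\Gamma_\alpha^{r_0}$ are at least $r$ apart and have diameter at most
$\alpha^2$, so the EDD applies to them. Using \eqref{davydov} and
$\|S_L(D)\|_3\le C$ for each piece, we get
\[
|\Cov(W_L,F_z)-\kappa|\le C\|F\|_3\,\alpha^{1+4\theta_0/3}
\sum_{j\ge\lfloor\ell\rfloor}j^de^{-\theta_2j/3}\le\alpha^{-2}\|F\|_3,
\]
provided that $K$, and then $\alpha$, were chosen large enough. These choices do
not depend on $h$ or $L$. Let $\bar F_L$ be the average of $F_z$ over
$z\in I_L$. Averaging the last display gives
\[
|\kappa|\le\alpha^{-2}\|F\|_3+\sigma_L\Var(\bar F_L)^{1/2}.
\]
By the EDD and \eqref{davydov}, $\sum_{z\in\mathbb{Z}^d}|\Cov(F_0,F_z)|<\infty$.
Hence $\Var(\bar F_L)=O(1/L)$ as $L\to\infty$. Letting $L\to\infty$ along a
sequence with $\sigma_L^2/L\to0$ proves \eqref{kappa}.
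\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Part (ii) follows from Theorem~\ref{main}~(a), and the finitely dependent case
of (i) from (b). Let $\eta$ be range-bound and $\nu<1$. If
$\liminf\sigma_L^2/L>0$, then (a) gives the bound
$O(\alpha^{-1/2}\ln(\alpha)^{2d})$. Otherwise (c) gives
$O(\alpha^{1-3\nu/2-1/d}\ln(\alpha)^{2d+1})$. Both are $O(\alpha^{1-3\nu/2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Take the process and the score of Section~\ref{example}. The function
$\phi(y):=\cos y-1+y^2/2$ vanishes at $0$ and is strictly increasing on
$[0,\infty)$. By \eqref{cp} and Campbell's theorem,
\[
|\E e^{iV_\alpha}|=e^{-1/2+J},\qquad
J:=\sum_k\lambda_k\int\phi\bigl(Y_k(u)/\sigma_\alpha\bigr)\,du .
\]
Use the test function $h(w)=\cos(w-\vartheta)$, where $\vartheta$ is the
argument of $\E e^{iV_\alpha}$. It gives
\[
d_W(V_\alpha,Z)\ge|\E e^{iV_\alpha}|-e^{-1/2}\ge e^{-1/2}J .
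\]
Now let $\alpha=\alpha_k:=b_k^2$. Then $\alpha_k^{1/d}\ge2k$ and
$\ln\alpha_k\le Ck$, and $\sigma_{\alpha_k}\le Cb_k$ by Lemma~\ref{check}. By
\eqref{Ylow}, $Y_k/\sigma_{\alpha_k}\ge1/C$ on a set of volume $2^{-d}\alpha_k$.
Keeping only the $k$th term of $J$, we obtain
\[
d_W(V_{\alpha_k},Z)\ge c\lambda_k\alpha_k=c\,w_kk^{2d}\alpha_k^{-1/2}
\ge c\,w_k\,\alpha_k^{-1/2}\ln(\alpha_k)^{2d},
\]
with $c$ independent of $k$. The numbers $\alpha_k$ do not depend on the
weights. We may therefore choose $k_1<k_2<\cdots$ with
$\epsilon(\alpha_{k_j})\le4^{-j}$, put $w_{k_j}:=2^{-j}$, and let all other
weights be zero. At $\alpha=\alpha_{k_j}$ the ratio in the theorem is at least
$c\,2^j$.
\end{proof}

\end{document}
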